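\documentclass[10pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title{A Trace Proof of Wu's Formula for the Functor $A^{\min}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a graded vector space of dimension $p-1$, concentrated in odd degrees, over a field of characteristic $p>2$. J.~Wu proved that the minimal natural coalgebra retract $A^{\min}(V)$ of the tensor algebra is an infinite tensor product of exterior coalgebras. We give a short proof based on the congruence $\dim A^{\min}_n(V)\equiv(-1)^n \pmod p$.
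\end{abstract}

\maketitle

\section{Introduction}

Selick and Wu~\cite{SW} constructed the functor $A^{\min}$ in their search for a natural Poincar\'e--Birkhoff--Witt decomposition in characteristic $p$. Among the natural coalgebra retracts of the tensor algebra $T(W)$ that contain $W$, it is the smallest. It is defined first for ungraded modules and then, by the Koszul sign rule, for graded ones. We write $A^{\min}_n(W)$ for its component of tensor length $n$. Computing these components in general is tied to a hard problem on modular representations of symmetric groups~\cite[Theorem 7.4]{SW}. Wu~\cite{Wu} solved the case of $p-1$ generators of odd degree, and our purpose is to give a simpler proof of his result.

Let $L(W)=\bigoplus_n L_n(W)\subseteq T(W)$ be the free graded Lie algebra on $W$. Put
$$
\bar L_p(W)=L_p(W)\Big/\sum_{i=2}^{p-2}[L_i(W),L_{p-i}(W)],
$$
and let $\bar L_p^k$ be the $k$-fold iterate of this functor, with $\bar L_p^0(W)=W$. When $W_{\even}=0$, the symbol $E(W)=\bigoplus_i E_i(W)$ denotes the exterior Hopf algebra in which $W$ is primitive.

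\begin{thm}[{\cite[Theorem 1.1]{Wu}}]\label{main}
Over any field $\bfk$ of characteristic $p>2$, every graded module $V$ with $V_{\even}=0$ and $\dim V=p-1$ satisfies
$$
A^{\min}(V)\cong\bigotimes_{k=0}^\infty E(\bar L_p^k(V))
$$
as coalgebras.
\end{thm}

The isomorphism constructed below is moreover natural for maps between modules that satisfy these hypotheses.

The proof in~\cite{Wu}, which is the only one we know of, has two parts. An upper bound comes from a tower of sub Hopf algebras of $T(V)$ and a splitting theorem of Li, Lei and Wu~\cite{LLW}. The harder part is to show that no factor $E(\bar L_p^k(V))$ is lost. There, James--Hopf maps and projective modules reduce the question to the non-splitting of $V^{\otimes p}\to\bar L_p(V)$, which is established by Schur--Weyl duality and a calculation with Steenrod operations.

We replace all of this by a trace calculation and a dimension count. Every permutation has trace $(-1)^n$ on $V^{\otimes n}$, and the idempotent defining $A^{\min}_n$ is a combination of permutations whose coefficients add up to $1$. Hence
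\begin{equation}\label{congruence}
\dim A^{\min}_n(V)\equiv(-1)^n\pmod p,
\end{equation}
and no $A^{\min}_n(V)$ vanishes. On the other hand, two general properties of $A^{\min}$ from~\cite{SW} show that the dual of $A^{\min}(V)$ is a quotient of an exterior algebra with at most $p-1$ generators in each tensor length $p^k$. Any missing generator or additional relation would make some $A^{\min}_{p^k-1}(V)$ vanish.

The trace formula for a permutation is classical. The idea that an odd space of dimension $p-1$ has superdimension $1$, and so resembles an even line, is familiar from symmetric tensor categories; see~\cite{EK}. Idempotents with coefficient sum $1$ also occur in the study of self-smash products; see~\cite{GW}. What is new here is their use to determine $A^{\min}(V)$. We include proofs of the two properties from~\cite{SW}. Thus Theorem~\ref{main} depends only on the existence of $A^{\min}$, the description of natural maps between tensor powers, and the Poincar\'e--Birkhoff--Witt theorem.

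The topological meaning of Theorem~\ref{main} comes from the following result. Homology has coefficients in $\F_p$.

\begin{thm}[{\cite{STW}}]\label{realization}
For a $p$-local simply connected co-$H$-space $Y$ of finite type, $\Omega Y$ has a functorial retract $\bar A^{\min}(Y)$. The augmentation ideal filtration of $H_*(\Omega Y)$ induces a filtration of $H_*(\bar A^{\min}(Y))$ whose associated graded coalgebra is $A^{\min}(\Sigma^{-1}\bar H_*(Y))$.
\end{thm}

\begin{cor}[{\cite[Corollary 1.3]{Wu}}]\label{homology}
Assume in addition that $p>2$, $\bar H_{\odd}(Y)=0$ and $\dim\bar H_*(Y)=p-1$. Put $b_Y=\sum_q q\dim\bar H_q(Y)$. Then, as coalgebras,
$$
H_*(\bar A^{\min}(Y))\cong\bigotimes_{k=0}^\infty E\Big(\Sigma^{\frac{p^k-1}{p-1}b_Y-p^k}\bar H_*(Y)\Big).
$$
\end{cor}

Wu goes on to build an $\mathrm{EHP}$ fibration from this calculation. We do not revisit that construction.

Section~\ref{section2} states the two properties of $A^{\min}$ and proves~(\ref{congruence}). Theorem~\ref{main} is proved in Section~\ref{section3}. Section~\ref{section4} derives the two properties from the definition of $A^{\min}$, and Section~\ref{section5} deduces Corollary~\ref{homology}.

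\section{The Functor $A^{\min}$ and the Group Algebra $\bfk(\Sigma_n)$}\label{section2}

\subsection{Natural Self-maps of the Tensor Algebra}
Throughout, $\bfk$ has characteristic $p>2$ and modules are vector spaces. We give $T(W)$ the comultiplication $\psi$ for which it is a Hopf algebra with $W$ primitive, and we put $T_n(W)=W^{\otimes n}$. The primitive elements of tensor length $n$ are denoted by $P_n$.

On ungraded modules, the natural linear maps $T_n\to T_m$ are zero for $n\neq m$ and form the group algebra $\bfk(\Sigma_n)$ for $n=m$; see~\cite[(2.2)]{LLW}. A natural self-map $f$ of $T$ is therefore a sequence of elements $f_n\in\bfk(\Sigma_n)$. Letting permutations act with Koszul signs, we obtain a self-map of $T(W)$ for each graded $W$. Identities between such maps are identities in the group algebras, so they remain valid for graded modules. This applies in particular to the identity $\psi f=(f\otimes f)\psi$.

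We abbreviate $A^{\min}$ to $A$. It is the image of an idempotent natural coalgebra map $e\colon T\to T$ with $e_1=1$, so that
$$
A_n(W)=e_nW^{\otimes n}
$$
for graded and ungraded $W$ alike. Minimality means that, on ungraded modules, $A$ is a natural coalgebra retract of the image of every other such idempotent. The existence of $A$ is~\cite[Theorem 4.12]{SW}.

\begin{prop}[Selick--Wu]\label{SW}
Let $W$ be any graded module.
\begin{enumerate}
\item For $n\geq1$, the map $A_{n-1}(W)\otimes W\to A_n(W)$, $a\otimes x\mapsto e(ax)$, is onto.
\item $P_nA(W)=0$ unless $n$ is a power of $p$.
\end{enumerate}
\end{prop}

These are forms of~\cite[Proposition 6.1 and Theorem 1.5]{SW}. Direct proofs are given in Section~\ref{section4}.

\subsection{The Trace of the Idempotent}

\begin{lem}\label{trace}
If $V_{\even}=0$ and $\dim V=p-1$, then $\dim A_n(V)\equiv(-1)^n\pmod p$. In particular, $A_n(V)\neq0$ for every $n\geq0$.
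\end{lem}

\begin{proof}
The case $n=0$ is clear, so let $n\geq1$ and write $e_n=\sum_\sigma a_\sigma\sigma$. The component $T_n\to T_1^{\otimes n}$ of the iterated comultiplication is $\nu=\sum_{\sigma\in\Sigma_n}\sigma$. As $e$ is a coalgebra map with $e_1=1$, we have $\nu e_n=e_1^{\otimes n}\nu=\nu$. But $\nu e_n=(\sum_\sigma a_\sigma)\nu$ in $\bfk(\Sigma_n)$. Hence $\sum_\sigma a_\sigma=1$.

Fix a homogeneous basis of $V$, and let $\sigma\in\Sigma_n$ have $c$ cycles. Since all basis elements have odd degree, $\sigma$ acts on $V^{\otimes n}$ as $\mathrm{sgn}(\sigma)=(-1)^{n-c}$ times a permutation of the monomials. That permutation has $(p-1)^c$ fixed points. So the trace of $\sigma$ is
$$
(-1)^{n-c}(p-1)^c=(-1)^n\in\bfk,
$$
whatever the value of $c$. It follows that $e_n$ has trace $(-1)^n$. The trace of an idempotent is its rank, read in $\bfk$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{section3}

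\subsection{Determination of $\bar L_p(W)$}
The following standard calculation (compare~\cite[Lemma 3.2]{Wu}) is needed only to name the generators.

\begin{lem}\label{Lp}
If $W_{\even}=0$ and $\dim W=p-1$, then $\bar L_p(W)\cong E_{p-1}(W)\otimes W$, naturally in $W$.
\end{lem}

\begin{proof}
Let $L'=\bigoplus_{n\geq2}L_n(W)$ and let $B$ be its enveloping algebra. By the graded Poincar\'e--Birkhoff--Witt theorem~\cite[Chapter 8]{N}, $T(W)$ is a free $B$-module and $\bfk\otimes_BT(W)=E(W)$. Applying $\bfk\otimes_B-$ to the free resolution $0\to T(W)\otimes W\to T(W)\to\bfk\to0$ gives
$$
L'/[L',L']\cong\Tor_1^B(\bfk,\bfk)\cong\Ker\big(E(W)\otimes W\to E(W)\big).
$$
In tensor length $p$ the left side is $\bar L_p(W)$. The right side is $E_{p-1}(W)\otimes W$, because $E_p(W)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Put $R_n=A_n(V)^*$. Then $R=\bigoplus_nR_n$ is a graded commutative algebra whose indecomposables are dual to the primitives of $A(V)$. By Proposition~\ref{SW}(2), $R$ is generated by the subspaces $R_{p^j}$, $j\geq0$. These lie in odd degrees, since $p$ is odd and $V_{\even}=0$. We thus have an epimorphism of algebras
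$$
\phi\colon\bigotimes_{j=0}^\infty E(R_{p^j})\longrightarrow R
$$
that preserves degree and tensor length. Let $\Lambda^{(k)}=\bigotimes_{j<k}E(R_{p^j})$, with $\Lambda^{(0)}=\bfk$. It maps onto $R_n$ for all $n<p^k$.

\medskip
\noindent\emph{Step 1: counting the generators.}
Suppose that $\dim R_{p^j}\leq p-1$ for all $j<k$; this is vacuous for $k=0$. The top exterior power in $\Lambda^{(k)}$ is a line, and its tensor length is
$$
\sum_{j<k}p^j\dim R_{p^j}\ \leq\ \sum_{j<k}p^j(p-1)=p^k-1.
$$
All other exterior powers have smaller tensor length. But $\Lambda^{(k)}$ maps onto $R_{p^k-1}$, which is nonzero by Lemma~\ref{trace}. So equality holds above, and we conclude that
\begin{enumerate}
\item[(a)] $\dim R_{p^j}=p-1$ for all $j<k$;
\item[(b)] $\phi$ maps the top exterior power in $\Lambda^{(k)}$ isomorphically onto $R_{p^k-1}$.
\end{enumerate}
Proposition~\ref{SW}(1) now gives
$$
\dim R_{p^k}\leq \dim R_{p^k-1}\cdot\dim V=p-1,
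$$
which is the hypothesis for $k+1$. By induction, (a) and (b) hold for all $k$.

\medskip
\noindent\emph{Step 2: there are no relations.}
Every nonzero ideal of a finitely generated exterior algebra contains the top exterior power. By (b), $\phi$ is therefore injective on each $\Lambda^{(k)}$, and so $\phi$ is an isomorphism. Put $M_k=A_{p^k}(V)$. Dualizing $\phi$ in each tensor length yields an isomorphism of coalgebras
\begin{equation}\label{decomposition}
A(V)\cong\bigotimes_{k=0}^\infty E(M_k),
\end{equation}
in which each $M_k$ has dimension $p-1$ and lies in odd degrees.

\medskip
\noindent\emph{Step 3: naming the generators.}
The epimorphism $A_{p^k-1}(V)\otimes V\to M_k$ is an isomorphism, since both sides have dimension $p-1$. Together with (b), this gives
$$
M_k\cong E_{p-1}(M_{k-1})\otimes\cdots\otimes E_{p-1}(M_0)\otimes V.
$$
Comparing consecutive values of $k$ and using Lemma~\ref{Lp}, we get
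\begin{equation}\label{recursion}
M_{k+1}\cong E_{p-1}(M_k)\otimes M_k\cong\bar L_p(M_k).
\end{equation}
As $M_0=V$, it follows that $M_k\cong\bar L_p^k(V)$. Substituting in~(\ref{decomposition}) proves the theorem. All the isomorphisms used are natural in $V$.\hfill$\Box$

\section{Proof of Proposition~\ref{SW}}\label{section4}

A reader who is willing to quote~\cite{SW} may skip this section. The methods are those of Selick and Wu (see also~\cite[Section 2.1]{Wu} and~\cite{LLW}), except for the descent to $\F_p$ at the end, which imitates the norm map of Shintani descent.

\subsection{A Consequence of Minimality}

\begin{lem}\label{minimal}
Let $f\colon T\to T$ be a natural coalgebra map with $f_1\neq0$. Then $efe$ restricts to an automorphism of $A(W)$ for every graded module $W$.
\end{lem}

\begin{proof}
Put $g=efe$ and consider ungraded modules first. Since $\bfk(\Sigma_n)$ is finite dimensional, Fitting's lemma gives a natural splitting $T=I\oplus J$ with $I=\bigcap_m\im g^m$ and $J=\bigcup_m\Ker g^m$. In any bounded range of tensor lengths, $I$ and $J$ are the image and kernel of a single power of $g$. Hence $I$ is a subcoalgebra and $J$ is a coideal, so the projection $T\to T/J\cong I$ is a natural coalgebra retraction.

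We have $T_1\subseteq I\subseteq A$, and by minimality $A$ is a retract of $I$. Comparing dimensions in each tensor length on finite dimensional modules gives $I=A$. Thus $g$ is a natural automorphism of $A$. Its inverse is also given by elements of the group algebras, so the conclusion extends to graded modules.
\end{proof}

\subsection{Proof of Assertion (1)}
Define a natural map $f\colon T(W)\to A(W)\subseteq T(W)$ recursively by
$$
f(1)=1,\qquad f(wx)=e(f(w)x)\quad\text{for } w\in T(W),\ x\in W.
$$
If $\psi f(w)=(f\otimes f)\psi(w)$, then, using $ef=f$,
$$
\psi f(wx)=(e\otimes e)\big((f\otimes f)\psi(w)\cdot(x\otimes1+1\otimes x)\big)=(f\otimes f)\psi(wx).
$$
So $f$ is a coalgebra map, and $f_1=1$. By Lemma~\ref{minimal}, $f$ maps onto $A(W)$. Hence $A_n(W)$ is spanned by elements $e(f(w)x)$ with $f(w)\in A_{n-1}(W)$ and $x\in W$.\hfill$\Box$

\subsection{Proof of Assertion (2)}
Suppose that $n$ is not a power of $p$. By Lemma~\ref{minimal}, it is enough to find a natural coalgebra map $f\colon T\to T$ such that $f_1\neq0$ and $f$ vanishes on $P_nT(W)$ for all graded $W$.

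Let $\mu$ be the multiplication of $T$. Since $T$ is cocommutative, the convolution $f*g=\mu(f\otimes g)\psi$ of two coalgebra maps is a coalgebra map. On primitive elements it equals $f+g$. For a scalar $t$, let $[t]$ be the coalgebra map that multiplies $T_j$ by $t^j$. If $\bfk$ contains an element $\zeta\neq1$ with $\zeta^n=1$, as it does when it is algebraically closed, then
$$
f=[\zeta]*\id^{*(p-1)}
$$
acts on $P_jT$ by $\zeta^j-1$, and we are done.

To treat all fields at once, we construct $f$ over $\F_p$. Choose $d\equiv1\pmod p$ with $p^d-1>n$. Let $K=\F_{p^d}$, with trace map $\Tr\colon K\to\F_p$. Modulo $p^d-1$, the integer $n$ is not congruent to a power of $p$. So the character $t\mapsto t$ of $K^\times$ occurs once in $\Tr(t)=\sum_{i<d}t^{p^i}$ and does not occur in $\Tr(t^n)$. By linear independence of characters, we may fix $t\in K$ with $\Tr(t)\neq\Tr(t^n)$.

Let the Frobenius $F$ act on the coefficients of natural coalgebra self-maps $g$ of $T$ over $K$. It respects convolution. Put
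$$
N(g)=g*Fg*\cdots*F^{d-1}g.
$$
For $j\geq1$, the component $N(g)_j$ is $\sum_{i<d}F^ig_j$ plus terms built from $g_0,\dots,g_{j-1}$ and their conjugates. Hence, if $g$ has coefficients in $\F_p$ in tensor lengths $<j$, then $N(g)$ has coefficients in $\F_p$ in tensor lengths $\leq j$. The iterate $N^m([t])$, $m\geq1$, therefore has coefficients in $\F_p$ in tensor lengths $\leq m$. It is a convolution of the maps $[t^{p^i}]$, $0\leq i<d$, each occurring $d^{m-1}$ times. So it acts on $P_jT(W)$, for every graded $W$, by $d^{m-1}\Tr(t^j)=\Tr(t^j)$.

Each $K(\Sigma_j)$ is finite, so some subsequence of the maps $N^m([t])$ is eventually constant in every tensor length. Its limit $h$ is a natural coalgebra map with coefficients in $\F_p$ that acts on $P_jT$ by $\Tr(t^j)$. Taking primitives commutes with field extension, so this holds over $\F_p$ and then over $\bfk$. Choose a positive integer $b\equiv-\Tr(t^n)\pmod p$ and put $f=h*\id^{*b}$. Then $f$ vanishes on $P_nT$, and $f_1=\Tr(t)-\Tr(t^n)\neq0$.\hfill$\Box$

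\section{Proof of Corollary~\ref{homology}}\label{section5}

Apply Section~\ref{section3} to $V=\Sigma^{-1}\bar H_*(Y)$. The line $E_{p-1}(V)$ has degree $\ell=b_Y-p+1$. By~(\ref{recursion}), $M_k\cong\Sigma^{d_k}V$, where $d_0=0$ and $d_{k+1}=\ell+pd_k$. Thus $d_k=\ell\,\frac{p^k-1}{p-1}$ and
$$
M_k\cong\Sigma^{\frac{p^k-1}{p-1}b_Y-p^k}\bar H_*(Y).
$$

By Theorem~\ref{realization}, the algebra $H^*(\bar A^{\min}(Y))$ has a multiplicative filtration, finite in each degree, whose associated graded algebra is $R\cong\bigotimes_kE(M_k^*)$. Lift bases of the spaces $M_k^*$ to cohomology classes. These classes have odd degree, so they define a map of algebras
$$
\bigotimes_{k=0}^\infty E(M_k^*)\longrightarrow H^*(\bar A^{\min}(Y)).
$$
This map induces an isomorphism of associated graded algebras and is therefore an isomorphism. Its dual is the required isomorphism of coalgebras.\hfill$\Box$

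\begin{thebibliography}{9}

\bibitem{EK} P.~Etingof and A.~S.~Kannan, \textsl{Lectures on symmetric tensor categories}, arXiv:2103.04878.

\bibitem{GW} J.~Grbi\'c and J.~Wu, \textsl{Applications of combinatorial groups to Hopf invariant and the exponent problem}, arXiv:math/0602204.

\bibitem{LLW} J.~Li, F.~Lei and J.~Wu, \textsl{Module structure on Lie powers and natural coalgebra-split sub Hopf algebras of tensor algebras}, arXiv:1002.0434.

\bibitem{N} J.~Neisendorfer, \textsl{Algebraic methods in unstable homotopy theory}, New Mathematical Monographs \textbf{12}, Cambridge University Press, 2010.

\bibitem{STW} P.~Selick, S.~Theriault and J.~Wu, \textsl{Functorial homotopy decompositions of looped co-$H$ spaces}, Math. Z. \textbf{267} (2011), 139--153.

\bibitem{SW} P.~Selick and J.~Wu, \textsl{On natural coalgebra decompositions of tensor algebras and loop suspensions}, Mem. Amer. Math. Soc. \textbf{148} (2000), no.~701.

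\bibitem{Wu} J.~Wu, \textsl{The functor $A^{\min}$ for $(p-1)$-cell complexes and $\mathrm{EHP}$ sequences}, arXiv:1002.0929.

\end{thebibliography}

\end{document}
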